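\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\txtd}{\textnormal{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A Cauchy--Hadamard formula for the critical rate]
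{Determining rate-induced tipping\\ from asymptotic series:\\ a Cauchy--Hadamard formula for the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The response of a system to a slow parameter shift has an asymptotic expansion in powers of the rate, whose coefficients are computed algebraically along a branch of quasi-static equilibria. We prove that, for analytic systems, this generally divergent series determines the critical rate of rate-induced tipping exactly. When the linearization along the branch has real spectrum, the series can be rewritten as a convergent factorial series, and the critical rate is given by a formula of Cauchy--Hadamard type. The formula holds in every dimension and for a class of parabolic equations, with no assumption on the boundary of the basin of attraction. We show that the spectral condition is necessary for it. For ordinary differential equations with an arbitrary hyperbolic sink, we recover the critical rate from an explicit rearrangement of the series.
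\end{abstract}
\maketitle

\section{Introduction}

An ecosystem, a component of the climate or an excitable cell can leave a stable state which never bifurcates, only because the external conditions change too quickly. This mechanism is known as rate-induced tipping \cite{AWVC,APW}. The number one wants to know in applications is the critical rate, at which the system first fails to adapt.
\par\smallskip

The standard model is
\begin{equation}\label{eq:model}
\dot x=f\big(x,\Lambda(rt)\big),\qquad r>0,
\end{equation}
where the input $\Lambda$ has limits $\lambda_\pm$ at $\pm\infty$, and the frozen problems $\dot x=f(x,\lambda)$ have a branch $X^s(\lambda)$ of hyperbolic sinks. Exactly one solution $x^r_-$, the local pullback attractor, tends to $X^s(\lambda_-)$ in the past \cite{APW}. For small $r$ it tends to $X^s(\lambda_+)$ in the future. The critical rate $r^*$ is the first rate at which it does not.
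\par\smallskip

Much is known about the geometry of this transition. There are criteria in terms of basins and inflowing regions \cite{APW,KJ}, and a description as a non-autonomous saddle-node bifurcation for quadratic equations \cite{LNOR}. When the basin boundary is the stable manifold of a regular edge state, critical rates correspond to connecting orbits \cite{WXA}. These can be computed numerically, also for reaction-diffusion equations \cite{BFHJW}. Expansions of $r^*$ are available in models with additional small parameters, see for instance \cite{HPS}. In general, however, the basin boundary is unknown and may be fractal \cite{WZA}. We know of no formula for $r^*$ that applies to a general class of systems.
\par\smallskip

Kuehn and Longo \cite{KL} proposed to approach $r^*$ from the slow side. In the slow time $\tau=rt$ one has the \emph{adiabatic series}
\begin{equation}\label{eq:adiabatic}
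x^r_-(\tau)\sim X^s\big(\Lambda(\tau)\big)+\sum_{k\ge1}a_k(\tau)\,r^k,\qquad r\to0,
\end{equation}
where $a_k(\tau)$ is obtained by linear algebra from finitely many derivatives of $f$ and $\Lambda$ at one point of the branch. They suggest that this series links the adiabatic regime with the tipping regime. Their characterization of tipping concerns scalar equations. In it, the series provides initial data at distant times, and the equation still has to be integrated across the transition.

There are good reasons to doubt that \eqref{eq:adiabatic} alone can detect $r^*$. It diverges in general. Each $a_k$ vanishes at $+\infty$, so every partial sum tracks the sink at every rate. Moreover, the coefficients are computed on the branch, whereas tipping is decided on the basin boundary. We show that, for analytic $f$ and $\Lambda$, the series determines $r^*$ nonetheless. Our results are as follows.

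\begin{itemize}[leftmargin=*,itemsep=3pt]
\item Let $c_n^\ep=\sum_{k\le n+1}w_{n,k}\,\ep^ka_k$, with the universal rational numbers $w_{n,k}$ of \eqref{eq:cn}, and put
\[
\sigma_\ep=\max\Big\{0,\ 1+\limsup_{n\to\infty}\frac{\log\sup_{\tau\in\R}|c_n^\ep(\tau)|}{\log n}\Big\}.
\]
If the linearization along the branch has real spectrum, in the sense of \textbf{(H1)} below, then (Theorem~\ref{thm:main})
\begin{equation}\label{eq:formula}
r^*=\sup_{\ep>0}\,\ep\log\Big(1+\frac1{\sigma_\ep}\Big)=\lim_{\ep\to0}\,\ep\log\Big(1+\frac1{\sigma_\ep}\Big).
\end{equation}
This covers scalar equations, gradient systems, stable nodes in any dimension and scalar reaction-diffusion equations. Nothing is assumed on edge states, thresholds or transversality.

\item The $c_n^\ep$ are the coefficients of a convergent series for $x^r_-$. At a fixed time it remains valid beyond $r^*$, as long as the solutions do not blow up. For scalar equations, the Melnikov-like function whose zeros are the tipping rates is thus an explicit series built from derivatives at a single instant (Corollary~\ref{cor:melnikov}).

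\item Real spectrum is necessary. If the linearization has a non-real eigenvalue at some time, then \eqref{eq:formula} fails for a linear system with that linearization and a generic input (Theorem~\ref{thm:necessity}).

\item For \emph{every} hyperbolic sink in $\R^N$, the critical rate is recovered exactly from an explicit rearrangement of \eqref{eq:adiabatic} (Theorem~\ref{thm:general}).
\end{itemize}

Let us place these results with respect to summability theory. Factorial bounds for series such as \eqref{eq:adiabatic} are classical \cite{CRSS}. Borel summability for small $r$ is known near equilibria of the slow flow \cite{DMK}. The closest result is due to Nikolaev \cite{Nik}. It treats nonlinear systems with holomorphically diagonalizable linearization, on domains invariant under the flows attached to the eigenvalues. Our small-rate statement, Proposition~\ref{prop:gevrey}, allows Jordan blocks and unbounded operators, and it is uniform on the whole time axis. None of these works concerns critical rates. Resummed gradient expansions are also used to approximate attractors in relativistic hydrodynamics \cite{HS}.

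We borrow several ideas. The passage from Borel sums to factorial series goes back to Nevanlinna and N\"orlund, see \cite{Nor,DR}. Summation of divergent series outside the Borel disc appears in \cite{Jur}. Lemma~\ref{lem:approx} is an iteration in the style of Neishtadt \cite{Nei}, used in a similar form in \cite{Nik}. Lemma~\ref{lem:linear} follows the theory of weakly hyperbolic equations \cite{CJS}, and Theorem~\ref{thm:necessity} is an analogue of the Lax--Mizohata theorem \cite{Lax,Miz}. The rearrangement is in the spirit of order-dependent mappings \cite{SZ}.
\par\smallskip

Section~\ref{sec:background} describes the summation method, and Section~\ref{sec:setting} fixes the assumptions. In Section~\ref{sec:complex} we construct the pullback attractor for complex rates. Section~\ref{sec:main} contains the formula for $r^*$, and Section~\ref{sec:foci} deals with non-real eigenvalues.

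\section{Background: Borel summation and factorial series}\label{sec:background}

The letter $C$ denotes constants that may change from line to line. Let $Y$ be a complex Banach space, let $\sum_{k\ge1}a_kr^k$ be a formal series with coefficients in $Y$, and fix $\ep>0$. We use the change of variable
\[
r=\ep\log(1+1/z),\qquad z=z_\ep(r)=\frac1{e^{r/\ep}-1}.
\]
Define $b_j$ and $c_n=c_n^\ep$ by the formal identities
\begin{gather*}
\sum_{k\ge1}a_k\big(\ep\log(1+v)\big)^k=\sum_{j\ge1}b_jv^j,\qquad
\beta(\xi)=\sum_{j\ge1}\frac{b_j\,\xi^{j-1}}{(j-1)!},\\
\varphi(w)=\beta\big(-\log(1-w)\big)=\sum_{n\ge0}c_nw^n .
\end{gather*}
With the signed Stirling numbers of the first kind $s(j,k)$, this means
\begin{equation}\label{eq:cn}
c_n^\ep=\sum_{k=1}^{n+1}w_{n,k}\,\ep^ka_k,\qquad
w_{n,k}=\frac{k!}{n!}\sum_{j=k}^{n+1}\frac{s(j,k)\,|s(n,j-1)|}{j!}.
\end{equation}
For example, $c_0=\ep a_1$, $c_1=\ep^2a_2-\frac12\ep a_1$ and $c_2=\frac12\ep^3a_3-\frac1{12}\ep a_1$.

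\begin{defn}\label{def:sum}
The \emph{factorial series} associated to $\sum a_kr^k$ is
\begin{equation}\label{eq:S}
S_\ep(r)=\sum_{n\ge0}\frac{n!\;c_n^\ep}{z(z+1)\cdots(z+n)},\qquad z=z_\ep(r).
\end{equation}
Its partial sum over $n<M$ is denoted by $S_{\ep,M}(r)$. We put
\[
\sigma_\ep=\max\Big\{0,\,1+\limsup_{n\to\infty}\frac{\log\|c^\ep_n\|}{\log n}\Big\},\qquad
r_\ep=\ep\log\Big(1+\frac1{\sigma_\ep}\Big)\in[0,\infty].
\]
\end{defn}

We have $n!/\big(z(z+1)\cdots(z+n)\big)\sim\Gamma(z)n^{-z}$. Hence \eqref{eq:S} converges absolutely and locally uniformly for $\re z>\sigma_\ep$, and $S_\ep$ is analytic on $(0,r_\ep)$. The same factor decreases in $z>0$, so for $0<\rho<r_\ep$ and $0<\gamma<z_\ep(\rho)-\sigma_\ep$,
\begin{equation}\label{eq:tail}
\sup_{0<r\le\rho}\|S_\ep(r)-S_{\ep,M}(r)\|\le CM^{-\gamma}.
\end{equation}
If $\sigma_\ep<\infty$, then $\varphi$ converges in the unit disc. Termwise integration gives, for $z=z_\ep(r)>\sigma_\ep$,
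\begin{equation}\label{eq:laplace}
S_\ep(r)=\int_0^1(1-w)^{z-1}\varphi(w)\,\txtd w=\int_0^\infty e^{-z\xi}\varphi(1-e^{-\xi})\,\txtd\xi .
\end{equation}

We recall Nevanlinna's theorem \cite{Sok}. Its proof, which estimates the derivatives of an inverse Laplace transform, is the same for functions with values in $Y$.

\begin{thm}[Nevanlinna]\label{thm:nev}
Let $\sigma,D>0$, and let $G$ be holomorphic for $\re z>\sigma$ with
\begin{equation}\label{eq:nev}
\Big\|G(z)-\sum_{j=1}^{m-1}b_jz^{-j}\Big\|\le CD^mm!\,|z|^{-m}\qquad\text{for all }m\ge1,\ \re z>\sigma .
\end{equation}
Then $\beta(\xi)=\sum b_j\xi^{j-1}/(j-1)!$ converges near $0$ and extends holomorphically to the tube $\dist(\xi,[0,\infty))<1/(2D)$. There it satisfies $\|\beta(\xi)\|\le C'e^{\sigma\re\xi}$. Moreover, $G(z)=\int_0^\infty e^{-z\xi}\beta(\xi)\,\txtd\xi$ for $\re z>\sigma$.
\end{thm}

Let $\cD_R$ be the disc $\{r\in\C:\re(1/r)>R\}$. The next result shows that $r_\ep$ detects how far a Borel sum can be continued along the positive axis.

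\begin{prop}\label{prop:sum}
Let $U:\cD_R\to Y$ be holomorphic and satisfy
\begin{equation}\label{eq:gevrey}
\Big\|U(r)-\sum_{k=1}^{m-1}a_kr^k\Big\|\le CK^mm!\,|r|^m\qquad\text{for all }m\ge1,\ r\in\cD_R .
\end{equation}
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] If $r_\ep>0$, then $S_\ep(r)=U(r)$ for all sufficiently small $r>0$.
\item[\rm(ii)] If $U$ continues analytically along $(0,\rho]$, then $r_\ep>\rho$ for all sufficiently small $\ep>0$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\psi(v)=\ep\log(1+v)$ and $G(z)=U(\psi(1/z))$, where $U$ may stand for a holomorphic extension. Suppose that $G$ is holomorphic and bounded for $\re z>\sigma>0$, and that $\psi(1/z)\in\cD_R$ when in addition $|z|\ge4$. We claim that \eqref{eq:nev} then holds with $D=2\ep K$.

By \eqref{eq:gevrey} we have $\|a_k\|\le CK^kk!$. Since $k!/m!\le1/(m-k)!$,
\begin{equation}\label{eq:elem}
\sum_{k=0}^my^kk!\le e^{1/y}y^mm!\qquad(y>0).
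\end{equation}
For $|v|\le1/2$ we have $|\psi(v)|\le2\ep|v|$. Thus $P_m(v)=\sum_{k\le m}a_k\psi(v)^k$ is bounded on that disc by $C(\ep K)^mm!$, where $C$ now depends on $\ep$. Its Taylor coefficients of order $j\le m$ are the $b_j$. Cauchy's estimates give $\|b_m\|\le CD^mm!$ and
\[
\Big\|P_m(v)-\sum_{j<m}b_jv^j\Big\|\le CD^mm!\,|v|^m\qquad\text{for }|v|\le1/4 .
\]
Together with \eqref{eq:gevrey}, this proves \eqref{eq:nev} for $|z|\ge4$. For $|z|<4$ the left-hand side of \eqref{eq:nev} is at most $C\sum_{j\le m}(D/|z|)^jj!$, and \eqref{eq:elem} with $y=D/|z|\ge D/4$ proves the claim.
\par\smallskip

(i) We have $1/\psi(1/z)=z/\ep+O(1)$ for $|z|\ge4$, so the claim applies when $\sigma$ is large. By Theorem~\ref{thm:nev}, $G$ is the Laplace transform of $\beta$. The analytic functions $\beta(\xi)$ and $\varphi(1-e^{-\xi})$ agree near $0$, hence on $[0,\infty)$. Now use \eqref{eq:laplace}.
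\par\smallskip

(ii) We may assume that $1/R<\rho$. There are $\rho'>\rho$ and $\delta>0$ such that $U$ extends to a bounded holomorphic function on
\[
\Omega=\cD_R\cup\{r:\ 1/(2R)<\re r<\rho',\ |\im r|<\delta\}.
\]
Let $\ep\le\min\{1/(4R),\,2\delta/\pi,\,1/(16K)\}$ and $\sigma=z_\ep(\rho')$. For $\re z>\sigma$ write $r=\psi(1/z)=\ep(p+iq)$. Then $\re r<\rho'$, $|q|<\pi/2$ and $e^p\cos q>1$. The last inequality gives $p>q^2/2$, and so
\[
\re\frac1r=\frac{p}{\ep(p^2+q^2)}>\frac1{\re r+2\ep}.
\]
Hence $r\in\cD_R$ if $\re r\le1/(2R)$, which is the case when $|z|\ge4$. Otherwise $r$ lies in the rectangle. The claim therefore applies, with $D\le1/8$.

The map $w\mapsto-\log(1-w)$ sends the slit disc $\{|w|<2\}\setminus[1,2)$ into the tube $\dist(\xi,[0,\infty))<4$. By Theorem~\ref{thm:nev}, $\varphi$ is holomorphic on the slit disc and $\|\varphi(w)\|\le C|1-w|^{-\sigma}$. As in \cite{FO}, we compute $c_n$ by Cauchy's formula on the contour made of the circles $|w-1|=1/n$ and $|w|=3/2$ and the two sides of the slit between them. For $n\ge3$ this gives
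\[
\|c_n\|\le C\Big(n^{\sigma-1}+n^{\sigma}\int_0^\infty(1+t)^{-n-1}\,\txtd t+(2/3)^n\Big)\le Cn^{\sigma-1}.
\]
Thus $\sigma_\ep\le\sigma$, that is, $r_\ep\ge\rho'>\rho$.
\end{proof}

\section{General setting, assumptions and preliminary results}\label{sec:setting}

We treat ordinary and parabolic equations together. Let $E$ be a real Hilbert space with norm $|\cdot|$, complexified when necessary. Let $L\le-I$ be a self-adjoint operator in $E$, and write
\[
f(x,\lambda)=Lx+g(x,\lambda).
\]
For $E=\R^N$ we take $L=-I$, which is no restriction on $f$. Solutions are mild solutions. They are always written in the slow time $\tau=rt$, in which \eqref{eq:model} reads $rx'=f(x,\Lambda(\tau))$. Put $\Sigma_\delta=\{\tau\in\C:|\im\tau|<\delta\}$.
\par\smallskip

\textbf{(H0)} The input $\Lambda:\R\to\R^d$ has limits $\lambda_\pm$ at $\pm\infty$ and extends to a bounded holomorphic function on some strip $\Sigma_\delta$. On a neighbourhood $\cU$ of the compact set $\cK=\overline{\Lambda(\R)}$, the maps $g:E\times\cU\to E$ and $X^s:\cU\to E$ are real analytic, and $f(X^s(\lambda),\lambda)=0$. For $\lambda\in\cK$, the spectrum of $A(\lambda)=\partial_xf(X^s(\lambda),\lambda)$ lies in the open left half-plane.
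\par\smallskip

The input need not be monotone. The usual ramps $\tanh$ and $\arctan$ and the pulse $\operatorname{sech}$ are admissible. Our spectral assumption is the following.
\par\smallskip

\textbf{(H1)} One of the following two conditions holds.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[(a)] $E=\R^N$, and the eigenvalues of $A(\lambda)$ are real for all $\lambda\in\cK$. Moreover, there is $\nu>0$ with $|\Lambda(\tau)-\lambda_\pm|\le Ce^{-\nu|\re\tau|}$ for $\tau\in\Sigma_\delta$, $\pm\re\tau\ge0$.
\item[(b)] For $\lambda\in\cK$, the operator $A(\lambda)$ is self-adjoint for an inner product $\langle\cdot,\cdot\rangle_\lambda$ which is equivalent to that of $E$ and Lipschitz in $\lambda$. In this case we set $\nu=0$.
\end{itemize}
In both cases, by compactness, the spectrum of $A(\lambda)$ lies in $(-\infty,-\alpha]$ for some $\alpha>0$ and all $\lambda\in\cK$.

\begin{rmk}
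Condition (a) allows eigenvalue crossings and Jordan blocks. Condition (b) holds for scalar equations and gradient systems. It also holds when the eigenvalues are real and simple: take $\langle u,v\rangle_\lambda=\sum_j\langle\Pi_ju,\Pi_jv\rangle$, where the $\Pi_j$ are the spectral projections.

Finally, consider $u_t=u_{yy}+p(u,y,\lambda)$ on the line. Here $p$ is a polynomial in $u$ without constant term, whose coefficients are analytic in $\lambda$ with values in $W^{2,\infty}(\R)$. Take $E=H^2(\R)$ and $L=\partial_y^2-1$. Then (b) holds with $\langle u,v\rangle_\lambda=\langle A(\lambda)u,A(\lambda)v\rangle_{L^2}$. The explicit moving-habitat model of \cite{BFHJW} has this form.
\end{rmk}

We write $X(\tau)=X^s(\Lambda(\tau))$, $A(\tau)=A(\Lambda(\tau))$, $h=X'$ and $X^s_\pm=X^s(\lambda_\pm)$. The coefficients of \eqref{eq:adiabatic} are given by $a_0=X$ and
\begin{equation}\label{eq:rec}
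a_k=A^{-1}\Big(a_{k-1}'-\sum_{j=2}^k\frac1{j!}\sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}\partial_x^jf(X,\Lambda)[a_{k_1},\dots,a_{k_j}]\Big),
\end{equation}
as in \cite[Proposition 4.2]{KL}.

For $T\in\R\cup\{\infty\}$, let $\cE_T$ be the space of continuous $E$-valued functions on $\{\tau\in\R:\tau\le T\}$ which tend to $0$ at $-\infty$, and also at $+\infty$ if $T=\infty$. It carries the supremum norm $\|\cdot\|$.

\begin{defn}\label{def:critical}
Let $x^r_-$ be the solution tending to $X^s_-$ as $\tau\to-\infty$. We put
\[
r^*(T)=\sup\{\rho\ge0:\ x^r_--X\in\cE_T\text{ for all }0<r<\rho\}.
\]
The rate $r$ is a \emph{tracking rate} if $x^r_--X\in\cE_\infty$, and $r^*=r^*(\infty)$ is the \emph{critical rate}.
\end{defn}

Thus $r$ is a tracking rate if $x^r_-$ is globally defined and tends to $X^s_+$. By Lemma~\ref{lem:ift} below, the tracking rates form an open set. Hence a finite $r^*$ is the smallest rate at which tracking fails, in agreement with \cite[Definition 3.2]{KL}. For finite $T$, we have $r^*(T)=\infty$ unless some $x^r_-$ ceases to exist by time $T$.
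\par\smallskip

Section~\ref{sec:foci} requires vector fields that depend on the rate. We therefore prove the auxiliary results for
\begin{equation}\label{eq:F}
rx'=F\big(x,\Lambda(\tau),r\big).
\end{equation}
Here $F-Lx$ is real analytic on $E\times\cU\times J$, where $J$ is an open interval containing $0$, and $F(\cdot,\cdot,r)$ satisfies \textbf{(H0)} with the same branch $X^s$ for each $r\in J$. The operator $A$ in \textbf{(H1)} is then the linearization at $r=0$, and the $a_k$ are the coefficients of the formal solution with $a_0=X$. In case (a) we always take $F=f$. For the original problem, $F=f$ and $J=\R$.

With $u=x-X(\tau)$, equation \eqref{eq:F} becomes
\begin{equation}\label{eq:u}
ru'=A(\tau)u+Q(u,\tau,r)-rh(\tau),\qquad A(\tau)=L+B(\tau).
\end{equation}
The derivative $\Lambda'$ is bounded on smaller strips, so $\Lambda$ maps thin strips close to $\cK$. After decreasing $\delta$, there is thus $b>0$ such that $B$, $A^{-1}$, $h$ and $Q$ are bounded and holomorphic for $\tau\in\Sigma_\delta$, $|u|<b$ and $|r|<b$, and
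\begin{equation}\label{eq:Q}
Q(0,\tau,r)=0,\qquad\|\partial_uQ\|\le C(|u|+|r|),\qquad\|\partial_u^2Q\|\le C .
\end{equation}
If $F=f$, the term $|r|$ can be omitted. By Vitali's theorem, $h(\tau)\to0$ as $\re\tau\to\pm\infty$, uniformly on closed substrips. Also $|h(\tau)|\le Ce^{-\nu|\re\tau|}$.

For $\re r>0$, the solutions of \eqref{eq:u} in $\cE_T$ are the fixed points of
\[
\cG(r,u)(\tau)=\int_{-\infty}^\tau e^{(\tau-s)L/r}\Big(\frac{B(s)u(s)+Q(u(s),s,r)}{r}-h(s)\Big)\,\txtd s .
\]
Call $(r,u)$ \emph{admissible} if either $0<r\in J$ and $u\in\cE_T$ is real, or $\re r>0$, $|r|<b$ and $\|u\|<b$. The map $\cG$ is holomorphic near every admissible pair. Indeed, $e^{tL/r}$ is holomorphic in $r$ with norm at most $e^{-t\re(1/r)}$. Moreover, $(X+u,\Lambda)$ has relatively compact range, so the nonlinearity is bounded and holomorphic on a uniform complex neighbourhood of that range.

Call $r$ \emph{stable} if both operators $r^{-1}\partial_xF(X^s_\pm,\lambda_\pm,r)$ generate exponentially stable semigroups. Every positive $r\in J$ is stable. Under \textbf{(H1)}, so is every $r\in\cD_R$ when $R$ is large. In case (a) this is because the eigenvalues of $A(\lambda_\pm)$ are negative. In case (b) the operators are uniformly bounded perturbations of $r^{-1}A(\lambda_\pm)$, whose semigroups are bounded by $Ce^{-\alpha t\re(1/r)}$.

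\begin{lem}\label{lem:ift}
Assume \textbf{\upshape(H0)}. Let $r_0$ be stable, and let $(r_0,u_0)$ be an admissible pair with $u_0=\cG(r_0,u_0)$.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] No other admissible pair $(r_0,u)$ satisfies $u=\cG(r_0,u)$.
\item[\rm(ii)] The operator $I-\partial_u\cG(r_0,u_0)$ is invertible on $\cE_T$. Hence $u_0$ belongs to a holomorphic family of solutions in $\cE_T$, defined for $r$ near $r_0$. If $r_0$ and $u_0$ are real, this family is real for real $r$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The difference of two solutions is a bounded solution of a linear equation. As $\tau\to-\infty$, the coefficient of that equation differs from an exponentially stable generator by a bounded operator whose norm tends to $0$. So the difference vanishes on a left half-line, and then everywhere by forward uniqueness.

(ii) Put $W(\tau)=B(\tau)+\partial_uQ(u_0(\tau),\tau,r_0)$, and let $y\in\cE_T$. The equation $w-\partial_u\cG\,w=y$ says that $\widetilde w=w-y$ is a bounded solution of
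\[
r_0\widetilde w'=(L+W)\widetilde w+Wy .
\]
At each infinite end of the time interval, $W(\tau)$ converges in norm, and the limit equation is exponentially stable. So the evolution operator decays exponentially on the whole interval. There is therefore exactly one bounded solution $\widetilde w$, and it lies in $\cE_T$. The rest follows from the implicit function theorem.
\end{proof}

\section{The adiabatic series at complex rates}\label{sec:complex}

In this section we assume \textbf{(H0)} and \textbf{(H1)}, and we verify the hypothesis of Proposition~\ref{prop:sum} in the space $Y=\cE_\infty$. We first construct an approximate solution with an exponentially small defect. We then show that the linearized equation amplifies this defect only subexponentially, if $r$ lies in $\cD_R$. It is the second step that uses the reality of the spectrum.

\begin{lem}\label{lem:approx}
There is $K_0>0$ such that $a_k\in\cE_\infty$ and $\|a_k\|\le CK_0^kk!$ for all $k\ge1$, and such that the following holds with $c=1/(2K_0)$. For $0<|r|\le c$ and $n=\lfloor c/|r|\rfloor$, there is $v\in\cE_\infty$ whose defect $\Delta=rv'+rh-Av-Q(v,\cdot,r)$ lies in $\cE_\infty$, and
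\[
|v(\tau)|\le C|r|e^{-\nu|\tau|},\qquad
\|\Delta\|+\Big\|v-\sum_{k=1}^na_kr^k\Big\|\le Ce^{-c/|r|}.
\]
\end{lem}

\begin{proof}
Let $|v|_\eta=\sup_{\Sigma_\eta}e^{\nu|\re\tau|}|v(\tau)|$. Define
\[
v_0=0,\qquad v_{j+1}=A^{-1}\big(rv_j'+rh-Q(v_j,\cdot,r)\big).
\]
Fix $n\ge1$ and put $\eta_j=\delta(1-j/(2n))$ for $0\le j\le n$. Cauchy's estimate gives $|v'|_{\eta_{j+1}}\le Cn|v|_{\eta_j}$. Let $m_0=\sup_{\Sigma_\delta}\|A^{-1}\|$ and $m_1=m_0|h|_\delta+1$. If $|v_j|_{\eta_j}\le m_1|r|<b/2$, then \eqref{eq:Q} gives
\[
|v_{j+1}|_{\eta_{j+1}}\le m_0|r|\big(Cnm_1|r|+|h|_\delta+Cm_1(m_1+1)|r|\big).
\]
Hence there is a small $\theta>0$, independent of $n$, such that $|v_j|_{\eta_j}\le m_1|r|$ for $j\le n$ and $|r|\le\theta/n$. By induction, the $v_j$ are holomorphic in $r$ and tend to $0$ as $\re\tau\to\pm\infty$, uniformly on closed substrips.

The defect of $v_n$ is
\[
\Delta_n=r(v_n-v_{n-1})'-\big(Q(v_n,\cdot,r)-Q(v_{n-1},\cdot,r)\big),
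\]
and $v_{n+1}-v_n=A^{-1}\Delta_n$. By \eqref{eq:Q} and induction, $\Delta_n=O(r^{n+1})$ as $r\to0$. The Taylor polynomial of $v_n$ of degree $n$ is therefore $\sum_{k=1}^na_kr^k$.

Both $v_n$ and $\Delta_n$ are holomorphic $\cE_\infty$-valued functions on $|r|\le\theta/n$, bounded independently of $n$. Cauchy's estimates with $n=k$ give $\|a_k\|\le C(k/\theta)^k\le CK_0^kk!$, where $K_0=e/\theta$. If $n=\lfloor c/|r|\rfloor$, then $n|r|/\theta\le1/(2e)$. Cauchy's estimates now bound $\Delta_n$ and the Taylor remainder of $v_n$ by $Ce^{-(n+1)}\le Ce^{-c/|r|}$. We take $v=v_n$.
\end{proof}

\begin{lem}\label{lem:linear}
For every $C_0>0$ there is $R>0$ with the following property. Let $\re\zeta\ge R$, and let $P(\tau)$ be a continuous family of bounded operators with $\|P(\tau)\|\le C_0e^{-\nu|\tau|}$. Then, for every $\eta>0$, the evolution operator of $w'=(\zeta A(\tau)+P(\tau))w$ satisfies
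\[
\|\Phi(\tau,s)\|\le C_\eta\,e^{\eta|\zeta|}\,e^{-(\tau-s)}\qquad(\tau\ge s),
\]
with $C_\eta$ independent of $\zeta$ and $P$.
\end{lem}

\begin{proof}
\emph{Case} (b). Let $|\cdot|_s$ be the norm of $\langle\cdot,\cdot\rangle_{\Lambda(s)}$. Then $|e^{t\zeta A(s)}w|_s\le e^{-\alpha t\re\zeta}|w|_s$ and $|w|_{s'}\le e^{C|s'-s|}|w|_s$. Replace $A(\tau)$ by a piecewise constant approximation and multiply these bounds. The evolution operator of the approximate equation with $P=0$ is bounded by $Ce^{(C-\alpha\re\zeta)(\tau-s)}$, independently of the mesh. As the mesh tends to $0$, the difference of the coefficients tends to $0$ in norm, so the bound passes to the limit by Duhamel's formula. Gronwall's inequality then gives $\|\Phi(\tau,s)\|\le Ce^{(C+CC_0-\alpha\re\zeta)(\tau-s)}$, which suffices for large $R$.
\par\smallskip

\emph{Case} (a). Take $R=\max\{1,3/\alpha\}$. The eigenvalues are real, so the Schur triangular form gives
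\begin{equation}\label{eq:schur}
\|e^{t\zeta A(\lambda)}\|\le C(1+t|\zeta|)^{N-1}e^{-\alpha t\re\zeta}\qquad(t\ge0,\ \lambda\in\cK).
\end{equation}
In particular, $\|e^{t\zeta A(\lambda_\pm)}\|\le C|\zeta|^{N-1}e^{-2t}$. Let $T_\zeta=\nu^{-1}\log(C_1|\zeta|^N)$. For $\pm\tau\ge T_\zeta$,
\[
\|\zeta A(\tau)+P(\tau)-\zeta A(\lambda_\pm)\|\le C|\zeta|e^{-\nu T_\zeta}=CC_1^{-1}|\zeta|^{1-N}.
\]
If $C_1$ is large, Gronwall's inequality yields $\|\Phi(\tau,s)\|\le C|\zeta|^{N-1}e^{-(\tau-s)}$ on each of these two half-lines.

Any subinterval of $[-T_\zeta,T_\zeta]$ splits into at most $1+2T_\zeta/\ell$ pieces of length at most $\ell=|\zeta|^{-N/(N+1)}$. Note that $|\zeta|\ell\ge1$ and $(|\zeta|\ell)^N\ell=1$. On each piece we freeze $A$ at the left endpoint. By \eqref{eq:schur}, the frozen evolution is bounded by $C(|\zeta|\ell)^{N-1}$, and the perturbation has norm at most $C|\zeta|\ell$. So the evolution across a piece is bounded by
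\[
C(|\zeta|\ell)^{N-1}\exp\big(C(|\zeta|\ell)^N\ell\big)\le C|\zeta|.
\]
Multiplying the bounds for the pieces and for the half-lines, we obtain
\[
e^{\tau-s}\|\Phi(\tau,s)\|\le\exp\big(C|\zeta|^{N/(N+1)}\log^2(2+|\zeta|)\big).
\]
This implies the statement.
\end{proof}

\begin{prop}\label{prop:gevrey}
For $R$ large and $r\in\cD_R$, equation \eqref{eq:u} has a solution $U(r)\in\cE_\infty$ which is holomorphic in $r$, real for real $r$, and satisfies \eqref{eq:gevrey}.
\end{prop}

\begin{proof}
Let $\zeta=1/r$, and let $v$, $\Delta$, $c$ and $n$ be as in Lemma~\ref{lem:approx}. Put $P=\zeta\,\partial_uQ(v,\cdot,r)$. By \eqref{eq:Q}, and since $F=f$ in case (a), we have $\|P(\tau)\|\le C_0e^{-\nu|\tau|}$ with $C_0$ independent of $r$. The function $u=v+w$ solves \eqref{eq:u} if
\[
w(\tau)=\zeta\int_{-\infty}^\tau\Phi(\tau,s)\big(Q(v+w)-Q(v)-\partial_uQ(v)w-\Delta\big)(s)\,\txtd s .
\]
We apply Lemma~\ref{lem:linear} with $\eta=c/4$. On the ball $\|w\|\le e^{-c|\zeta|/2}$ of $\cE_\infty$, the right-hand side has norm at most $C|\zeta|e^{-3c|\zeta|/4}$ and Lipschitz constant at most $C|\zeta|e^{-c|\zeta|/4}$. It is a contraction of this ball when $R$ is large. We obtain a solution $U(r)$, real for real $r$, with $\|U(r)\|\le C|r|<b$ and
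\begin{equation}\label{eq:opt}
\Big\|U(r)-\sum_{k=1}^na_kr^k\Big\|\le Ce^{-1/(4K_0|r|)}.
\end{equation}
By Lemma~\ref{lem:ift}, $U$ agrees near each point of $\cD_R$ with a holomorphic family. So $U$ is holomorphic.

Let $m\ge1$ and $t_k=K_0^kk!\,|r|^k$. The right-hand side of \eqref{eq:opt} is at most $C4^mt_m$. For $k<n$ we have $t_{k+1}\le t_k/2$, so $\sum_{k=m}^nt_k\le2t_m$ if $m\le n$. For $k\ge n$ we have $t_k\le2t_{k+1}$, so $\sum_{n<k<m}t_k\le2^mt_m$ if $m>n$. This proves \eqref{eq:gevrey} with $K=4K_0$.
\end{proof}

\section{The resummed series and the critical rate}\label{sec:main}

We apply Definition~\ref{def:sum} to the adiabatic series in the space $Y=\cE_T$, and write $\sigma_\ep(T)$ and $r_\ep(T)$ for the resulting numbers. For $T=\infty$ the argument is omitted. The following proposition states that convergence of the factorial series, uniformly in time, is equivalent to tracking.

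\begin{prop}\label{prop:core}
Let \eqref{eq:F} satisfy \textbf{\upshape(H0)} and \textbf{\upshape(H1)}, and let $0<\rho\in J$ and $T\in\R\cup\{\infty\}$.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] If $r_\ep(T)>\rho$ for some $\ep>0$, then $S_\ep(r)\in\cE_T$ solves \eqref{eq:u} for all $r\in(0,\rho]$.
\item[\rm(ii)] If \eqref{eq:u} has a real solution in $\cE_T$ for every $r\in(0,\rho]$, then $r_\ep(T)>\rho$ for all sufficiently small $\ep>0$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:gevrey}, the restriction of $U(r)$ to $\tau\le T$ satisfies the hypothesis of Proposition~\ref{prop:sum} in $\cE_T$.

(i) The function $S_\ep$ is analytic on $(0,r_\ep(T))$, and its values are real elements of $\cE_T$. Hence $r\mapsto S_\ep(r)-\cG(r,S_\ep(r))$ is analytic on an open interval containing $(0,\rho]$. By Proposition~\ref{prop:sum}(i), it vanishes for small $r$. So it vanishes identically.

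(ii) By Lemma~\ref{lem:ift}, the given solutions are unique, depend analytically on $r$, and agree with $U(r)$ for small $r$. They continue $U$ along $(0,\rho]$, and Proposition~\ref{prop:sum}(ii) applies.
\end{proof}

We can now state our main result.

\begin{thm}\label{thm:main}
Let \eqref{eq:model} satisfy \textbf{\upshape(H0)} and \textbf{\upshape(H1)}. Let $c^\ep_n$ be defined by \eqref{eq:rec} and \eqref{eq:cn}, and let $T\in\R\cup\{\infty\}$.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] We have $r^*(T)>0$, $r_\ep(T)\le r^*(T)$ for every $\ep>0$, and
\[
\lim_{\ep\to0}r_\ep(T)=r^*(T).
\]
In particular, the critical rate is given by \eqref{eq:formula}, whether it is finite or not.
\item[\rm(ii)] For $0<r<r_\ep(T)$ and $\tau\le T$,
\begin{equation}\label{eq:conv}
x^r_-(\tau)=X^s\big(\Lambda(\tau)\big)+\sum_{n=0}^\infty\frac{n!\;c_n^\ep(\tau)}{z(z+1)\cdots(z+n)},\qquad z=\frac1{e^{r/\ep}-1}.
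\end{equation}
If $\rho<r_\ep(T)$ and $0<\gamma<z_\ep(\rho)-\sigma_\ep(T)$, the error after $M$ terms is $O(M^{-\gamma})$, uniformly in $\tau\le T$ and $0<r\le\rho$.
\end{itemize}
\end{thm}

\begin{proof}
Proposition~\ref{prop:gevrey} gives $r^*(T)>0$. Let $\rho<r_\ep(T)$. By Proposition~\ref{prop:core}(i), $X+S_\ep(r)$ is a solution for $0<r\le\rho$, and $S_\ep(r)\in\cE_T$. By uniqueness this solution is $x^r_-$. Hence \eqref{eq:conv} holds and $\rho\le r^*(T)$. The error bound is \eqref{eq:tail}. Conversely, if $\rho<r^*(T)$, then Proposition~\ref{prop:core}(ii) gives $r_\ep(T)>\rho$ for all small $\ep$.
\end{proof}

Suppose that solutions do not blow up in forward time. Then $r^*(T)=\infty$ for finite $T$. So the numbers $a_k(\tau)$ at one instant $\tau$ give $x^r_-(\tau)$ at every rate, including the rates at which the system tips. It is uniformity as $\tau\to+\infty$ that is lost at $r^*$.
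\par\smallskip

We return to the scalar setting of \cite{KL}. Let $E=\R$, assume \textbf{(H0)}, and let $X^u$ be an analytic branch of equilibria with $\partial_xf(X^u(\lambda),\lambda)>0$ on $\cK$. Let $x^r_+$ be the solution tending to $X^u(\lambda_+)$ as $\tau\to+\infty$. Let $\widetilde r$ be the supremum of those $\rho$ for which $x^r_-(0)$ and $x^r_+(0)$ are defined for all $r<\rho$. The zeros of
\[
\mathcal M(r)=x^r_-(0)-x^r_+(0),\qquad0<r<\widetilde r,
\]
are the rates at which these two solutions collide, which is the tipping mechanism described in \cite[Theorem 3.6]{KL}.

Let $a_k^u$ be given by \eqref{eq:rec} along the branch $X^u$, and put $d_k=a_k(0)-a_k^u(0)$. Define
\[
\mathcal M_{\ep,M}(r)=d_0+\sum_{n=0}^{M-1}\frac{n!}{z(z+1)\cdots(z+n)}\sum_{k=1}^{n+1}w_{n,k}\,\ep^kd_k,\qquad z=z_\ep(r).
\]
This function involves only finitely many derivatives of $\Lambda$ at $0$, and of $f$ at the two equilibria of the frozen problem at time $0$.

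\begin{cor}\label{cor:melnikov}
Let $\rho<\widetilde r$. For every sufficiently small $\ep>0$ there is $\gamma>0$ such that
\[
\sup_{0<r\le\rho}|\mathcal M(r)-\mathcal M_{\ep,M}(r)|\le CM^{-\gamma}.
\]
If the first collision rate $r_0$ is smaller than $\rho$ and is a zero of $\mathcal M$ of odd multiplicity $q$, then the first positive zero of $\mathcal M_{\ep,M}$ is $r_0+O(M^{-\gamma/q})$.
\end{cor}

\begin{proof}
Condition \textbf{(H1)}(b) is automatic. The function $x^r_+(-\tau)$ is the pullback attractor for the vector field $-f$ and the input $\Lambda(-\tau)$, and its adiabatic coefficients are $a_k^u(-\tau)$. Theorem~\ref{thm:main} with $T=0$, applied to both problems, gives the estimate. The function $\mathcal M$ is analytic and $\mathcal M(0^+)=d_0\ne0$. Hence $|\mathcal M(r)|\ge C^{-1}|r-r_0|^q$ on an interval $(0,r_1]$ with $r_0<r_1<\rho$. Since $\mathcal M$ changes sign at $r_0$, the last assertion follows.
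\end{proof}

\section{Sinks with non-real eigenvalues}\label{sec:foci}

From now on $E=\R^N$, and \textbf{(H1)} is no longer assumed. The following example shows that, in this generality, no rule can recover $x^r_-(0)$ from the numbers $a_k(0)$.

\begin{rmk}
Identify $\R^2$ with $\C$. Let $\mu=-e^{i\theta}$ with $\theta\in\{0,\pi/4\}$, and put $H(\xi)=(\xi-e^{i\pi/8})^{-1}$. Consider $rx'=\mu(x-\Lambda(\tau))$ with $\Lambda(\tau)=H(\mu\tau)$. For both values of $\theta$ one has $a_k(0)=H^{(k)}(0)$, while
\[
x^r_-(0)=\frac1r\int_0^{e^{i\theta}\infty}e^{-\xi/r}H(\xi)\,\txtd\xi .
\]
The two integrals differ by a non-zero residue, for every $r>0$.
\end{rmk}

We now show that any non-real eigenvalue obstructs \eqref{eq:formula}. Let $\cY_\delta$ be the real Banach space of holomorphic maps $h:\Sigma_\delta\to\C^N$ which are real on $\R$ and have finite norm $\|h\|_{\cY}=\sup e^{|\re\tau|}|h(\tau)|$.

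\begin{thm}\label{thm:necessity}
Let $\Lambda$ be as in \textbf{\upshape(H0)}. Let $A(\lambda)$ be a real analytic family of $N\times N$ matrices near $\cK$, with spectrum in the open left half-plane. Suppose that $A(\lambda)$ has a non-real eigenvalue for some $\lambda\in\cK$. Then, for every sufficiently small $\delta>0$ and all $h$ in a residual subset of $\cY_\delta$, the system
\[
\dot x=A\big(\Lambda(rt)\big)\big(x-Z(rt)\big),\qquad Z(\tau)=\int_{-\infty}^\tau h(s)\,\txtd s,
\]
has $r^*=\infty$, while $r_\ep=0$ for every $\ep>0$.
\end{thm}

The system satisfies \textbf{(H0)} with input $(\Lambda,Z)$, and $Z$ converges exponentially. Thus, for exponentially convergent inputs, \eqref{eq:formula} holds for all systems with a given linearization if and only if that linearization has real spectrum.

\begin{proof}
The system is linear and its limit problems are exponentially stable, so $r^*=\infty$. Let $\Phi_\zeta$ be the evolution operator of $u'=\zeta A(\tau)u$. It is entire in $\zeta$. For real $\zeta=1/r>0$,
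\[
u_\zeta(\tau):=x^r_-(\tau)-Z(\tau)=-\int_{-\infty}^\tau\Phi_\zeta(\tau,s)h(s)\,\txtd s .
\]
The solution of $\Pi A+A^\top\Pi=-I$ is bounded, uniformly positive and has a bounded derivative. Using it as a Lyapunov function, we get
\begin{equation}\label{eq:real}
\|\Phi_\zeta(\tau,s)\|\le Ce^{-\zeta(\tau-s)/C}\qquad\text{for }\tau\ge s\text{ and all large real }\zeta .
\end{equation}

\emph{Step 1. If $r_\ep>0$, then $u_\zeta$ extends to a bounded holomorphic function on a half-plane $\re\zeta>R$.} The function $\beta(\xi,\cdot)=\varphi(1-e^{-\xi})\in\cE_\infty$ is analytic for $\xi\in[0,\infty)$ and grows at most exponentially. The function $r=\ep\log(1+1/z)$ is the Laplace transform of the entire function $k(\xi)=\ep(1-e^{-\xi})/\xi$. The adiabatic series solves $ru'=Au-rh$ formally. Therefore, with convolution in $\xi$,
\[
k*\big(\beta(\cdot,\tau)-\beta(\cdot,s)\big)=\int_s^\tau\big(A(t)\beta(\cdot,t)-k\,h(t)\big)\,\txtd t
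\]
holds near $\xi=0$, and hence on $[0,\infty)$. By \eqref{eq:laplace}, $S_\ep(r)$ solves the equation for small $r>0$, so it equals $u_{1/r}$. The series \eqref{eq:S} is bounded for $\re z\ge\sigma_\ep+1$, and $z_\ep(1/\zeta)=\ep\zeta+O(1)$ for large $|\zeta|$. This proves the assertion.
\par\smallskip

\emph{Step 2. A growing mode.} By continuity, there is $\tau_1\in\R$ such that $A(\tau_1)$ has an eigenvalue with negative imaginary part. Choose $\phi\in(0,\pi/2)$ and $c>0$ such that the matrix $B_1=e^{i\phi}A(\tau_1)-cI$ has an eigenvalue with positive real part and none on the imaginary axis. By the inertia theorem \cite{OS}, there is a Hermitian matrix $H$ with $HB_1+B_1^*H$ positive definite, and a unit vector $e_1$ with $\langle He_1,e_1\rangle>0$.

The definiteness persists for $\tau\in[\tau_1,\tau_1+\ell]$ if $\ell>0$ is small. Put $\tau_0=\tau_1-\ell$ and $\tau_2=\tau_1+\ell$. For $\arg\zeta=\phi$, the function $q=\langle Hy,y\rangle$ with $y=\Phi_\zeta(\cdot,\tau_1)e_1$ satisfies $q'\ge2c|\zeta|q$ on $[\tau_1,\tau_2]$. Thus
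\begin{equation}\label{eq:growth}
|\Phi_\zeta(\tau_2,\tau_1)e_1|\ge C^{-1}e^{c\ell|\zeta|}\qquad(\arg\zeta=\phi).
\end{equation}
Let $m_0$ bound $\|A\|$ on a fixed strip, and put $\omega=\frac12(1-2\phi/\pi)$. Choose $\kappa>0$ with $4\kappa m_0\le\omega\ell$ and $\kappa m_0^2<c\ell$. For all small $\delta$,
\begin{equation}\label{eq:gamma}
\gamma:=\delta^2+\kappa m_0\delta+\kappa^2m_0^2<c\ell\kappa .
\end{equation}

\emph{Step 3. The category argument.} For large $R\in\N$, let $\mathcal F_R$ be the set of $h\in\cY_\delta$ such that $u_\zeta(\tau_0)$ and $u_\zeta(\tau_2)$ extend holomorphically to $\re\zeta>R$ and are bounded there by $R$. This set is convex and symmetric, and it is closed by Montel's theorem. By Step 1, it suffices to show that $\mathcal F_R$ has empty interior. Suppose that it does not. Then, by linearity, the extensions exist for all $h$ in the complexification of $\cY_\delta$, and
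\begin{equation}\label{eq:ubp}
|u_\zeta(\tau_0)|+|u_\zeta(\tau_2)|\le C\|h\|_{\cY}\qquad(\re\zeta>R).
\end{equation}
For large $m$ we test this with
\[
\zeta_0=\kappa me^{i\phi},\qquad h(\tau)=e^{-m(\tau-\tau_1)^2}\Phi_{\zeta_0}(\tau,\tau_1)e_1 .
\]
Since $\|\Phi_{\zeta_0}(\tau,\tau_1)\|\le e^{\kappa mm_0|\tau-\tau_1|}$ on $\Sigma_\delta$, we have $\|h\|_{\cY}\le Ce^{\gamma m}$. For real $\tau\le\tau_0$ we have $|h(\tau)|\le e^{-m\ell^2/2}$, because $\kappa m_0\le\ell/2$. By \eqref{eq:real}, $|u_\zeta(\tau_0)|\le Ce^{-m\ell^2/2}$ for real $\zeta>R$.

In the quadrant $\{\re\zeta>R,\ \im\zeta>0\}$, the harmonic measure of the real side seen from $\zeta_0$ tends to $2\omega$ as $m\to\infty$. The two-constants theorem and \eqref{eq:ubp} therefore give
\[
|u_{\zeta_0}(\tau_0)|\le Ce^{(\gamma-\omega\ell^2/2)m}.
\]
The identity
\[
u_\zeta(\tau_2)=\Phi_\zeta(\tau_2,\tau_0)u_\zeta(\tau_0)-\int_{\tau_0}^{\tau_2}\Phi_\zeta(\tau_2,s)h(s)\,\txtd s
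\]
holds for real $\zeta$, and hence at $\zeta_0$. There the integral equals $\Phi_{\zeta_0}(\tau_2,\tau_1)e_1\int_{-\ell}^\ell e^{-ms^2}\txtd s$. Using \eqref{eq:growth} and \eqref{eq:ubp}, we obtain
\[
m^{-1/2}e^{c\ell\kappa m}\le Ce^{\gamma m}\big(1+e^{(2\kappa m_0\ell-\omega\ell^2/2)m}\big)\le2Ce^{\gamma m}.
\]
For large $m$ this contradicts \eqref{eq:gamma}.
\end{proof}

The obstruction disappears if the terms of the series are regrouped. Let $f$ satisfy \textbf{(H0)}. For $\kappa\in[0,1]$ put
\[
W_\kappa(\lambda)=\kappa I-(1-\kappa)A(\lambda).
\]
In \eqref{eq:rec}, replace $a_{k-1}'$ by $W_\kappa a_{k-1}'$. This defines coefficients $a_k(\tau;\kappa)$ which are polynomials in $\kappa$, with $a_k(\tau;1)=a_k(\tau)$. For $\rho>0$ and $m\in\N$, let
\[
\kappa(r)=1-(1-r/\rho)^m,\qquad
\sum_{k\ge1}a_k\big(\tau;\kappa(r)\big)r^k=\sum_{k\ge1}a_k^{\rho,m}(\tau)\,r^k ,
\]
where the right-hand side is obtained by collecting powers of $r$. Since $\kappa(\rho)=1$, at $r=\rho$ this is a rearrangement of the adiabatic series. Its coefficients are again computed by linear algebra from derivatives at one point of the branch. Let $S_\ep^{\rho,m}$ and $r_\ep^{\rho,m}$ be given by Definition~\ref{def:sum} for this series, in the space $\cE_\infty$.

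\begin{thm}\label{thm:general}
Let $E=\R^N$ and assume only \textbf{\upshape(H0)}.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] If $r_\ep^{\rho,m}>\rho$ for some $m$ and $\ep$, then $\rho$ is a tracking rate and $x^\rho_-=X+S_\ep^{\rho,m}(\rho)$.
\item[\rm(ii)] If $0<\rho<r^*$, then for every sufficiently large $m$ we have $r_\ep^{\rho,m}>\rho$ for all sufficiently small $\ep$.
\end{itemize}
Consequently, with $\inf\emptyset=\infty$,
\[
r^*=\inf\big\{\rho>0:\ r_\ep^{\rho,m}\le\rho\ \text{ for all }m\in\N\text{ and }\ep>0\big\}.
\]
\end{thm}

\begin{proof}
Let $\mu$ be an eigenvalue of $A(\lambda)$, with $\lambda\in\cK$, and let $\kappa\in[0,1]$. Then $\kappa-(1-\kappa)\mu$ has positive real part and $\kappa/\mu-(1-\kappa)$ has negative real part. So $W_\kappa$ is invertible, and the spectrum of $W_\kappa^{-1}A$ lies in the open left half-plane. It follows that
\[
F(x,\lambda,r)=W_{\kappa(r)}(\lambda)^{-1}f(x,\lambda)
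\]
is of the type considered in \eqref{eq:F}, with $J$ a neighbourhood of $[0,\rho]$ and $\cU$ decreased if necessary. At $r=0$ its linearization is $W_0^{-1}A=-I$, so \textbf{(H1)}(b) holds. Its formal solution is $X+\sum a_k^{\rho,m}r^k$, and $F(\cdot,\cdot,\rho)=f$. Thus (i) follows from Proposition~\ref{prop:core}(i).

For (ii), let $\mathcal O$ be the set of pairs $(r,\kappa)\in(0,\infty)\times[0,1]$ for which the equation $rx'=W_\kappa^{-1}f(x,\Lambda(\tau))$ has a real solution in $X+\cE_\infty$. This set is relatively open, by Lemma~\ref{lem:ift}(ii) and the implicit function theorem with the additional parameter $\kappa$.

The bound \eqref{eq:real} holds for the matrices $W_\kappa^{-1}A$, uniformly in $\kappa\in[0,1]$. Hence the variation of constants formula for $u=x-X$ defines a map on a small ball of $\cE_\infty$, whose values have norm at most $C(r+\|u\|^2)$ and whose derivative has norm at most $C\|u\|$. For small $r$ it is a contraction of the ball $\|u\|\le2Cr$. So $\mathcal O$ contains $(0,r_1]\times[0,1]$ for some $r_1\in(0,\rho)$.

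Since $\rho<r^*$, the set $\mathcal O$ also contains $[r_1,\rho]\times\{1\}$. By compactness it contains $[r_1,\rho]\times[\kappa_0,1]$ for some $\kappa_0<1$. For large $m$ we have $\kappa(r)\ge\kappa_0$ on $[r_1,\rho]$. Then $(r,\kappa(r))\in\mathcal O$ for all $r\in(0,\rho]$, and Proposition~\ref{prop:core}(ii) gives (ii).

Finally, no $\rho<r^*$ belongs to the set in the last formula, by (ii). If $r^*$ is finite, it is not a tracking rate, so it belongs to that set by (i).
\end{proof}

\subsection*{Advantages and limitations}
Theorems~\ref{thm:main} and~\ref{thm:general} determine the critical rate from derivatives of $f$ and $\Lambda$ along the stable branch. No differential equation has to be integrated, and no order on the phase space is needed. The theorems apply equally when tracking is lost through a saddle, a periodic orbit, a chaotic set or an escape to infinity. The coefficients $a_k(\tau)$ are the Taylor coefficients of $r\mapsto x^r_-(\tau)$ at $r=0^+$. So, under \textbf{(H1)}, the response to arbitrarily slow shifts determines $r^*$ by a rule that does not depend on the model.

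Analyticity cannot be replaced by the smoothness assumed in \cite{KL}. Consider $f(x,\lambda)=p(x-\lambda)$, where $p$ is smooth and $p(y)=-y$ near $0$. All such equations have the same adiabatic series. The linear one never tips. If instead $\lambda_--\lambda_+$ lies in the basin of another sink of $p$, the equation tips at large rates \cite[Theorem 3.2]{APW}.

Our formulas are exact, but we make no claim of numerical efficiency. The convergence in \eqref{eq:conv} is algebraic, and the guaranteed exponent is small when $r/\ep$ is large. The number $\sigma_\ep$ is an upper limit, so finitely many coefficients do not certify its value. We have not estimated the speed at which $r_\ep$ tends to $r^*$. Faster summation schemes, parabolic systems with non-real spectrum, and attractors other than equilibria remain to be studied.

\end{document}
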